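\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{question}[mydef]{Question}
\newtheorem{rmk}[mydef]{Remark}
\newtheorem{construction}[mydef]{Construction}

\theoremstyle{plain}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}

\begin{document}

\title[Limit curves of Kac polynomials]{Covering quivers, Tutte polynomials, and limit curves of Kac polynomials}
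\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac polynomial of a quiver counts its absolutely indecomposable representations of a given dimension vector over finite fields. Hennecart conjectured that when every arrow is repeated more and more often, in fixed proportions, the rescaled graphs of the even and odd coefficients converge to continuous curves. In this paper, we prove the conjecture. In total dimension $N\geq 3$ the two limits coincide and are given by an explicit spline of degree $N-2$. We deduce this from a comparison between the Kac polynomial and the Tutte polynomial of an associated graph, which holds coefficient by coefficient and does not require the multiplicities to grow at comparable rates. Finally, we prove a Brunn--Minkowski inequality for the limit: its $(N-2)$-th root is concave, jointly in the exponent and in the multiplicities.
\end{abstract}

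\maketitle

\section{Introduction}

Let $Q$ be a finite quiver and $\bd$ a dimension vector. In \cite{Kac}, V.~Kac proved that the number of isomorphism classes of absolutely indecomposable $\bd$-dimensional representations of $Q$ over $\FF_q$ is a polynomial $A_{Q,\bd}(q)$. Its coefficients are nonnegative. For indivisible $\bd$, W.~Crawley-Boevey and M.~Van den Bergh \cite{CBVdB} identified them with Betti numbers of a quiver variety, and the general case is due to T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas \cite{HLRV}. One may therefore ask how the coefficients are distributed when the data are large. Hausel and Rodriguez-Villegas studied this question for several families of hyperk\"ahler varieties in \cite{HRV}.

One way to make the data large is to fix $\bd$ and multiply the arrows. For $m\in\NN^{Q_1}$, let $Q_m$ be obtained from $Q$ by replacing each arrow $a$ with $m_a$ parallel copies, and write $A_m=A_{Q_m,\bd}$. G.~Helleloid and Rodriguez-Villegas \cite{HelRV} showed that the derivatives of $A_m$ at $q=1$ are polynomials in $m$ whose leading terms count connected graphs. This describes the moments of the coefficient sequence. L.~Hennecart \cite{Hen} used Hua's formula to describe the two ends of the sequence as $m$ grows. He also plotted the whole sequence, separating the coefficients of even and of odd index, and conjectured that the following question has a positive answer.

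\begin{question}\label{q: main}(cf. \cite[Conjecture 5.1]{Hen})
Fix $m\in\ZZ_{>0}^{Q_1}$. Do the rescaled graphs of the coefficients of $A_{um}$ converge to a continuous curve as $u\to\infty$?
\end{question}

Moments alone do not decide this, since they do not detect oscillation between neighboring coefficients. Such oscillation does occur: for a quiver with one vertex and $\bd=2$, every second coefficient vanishes.

In this paper, we answer Question \ref{q: main} affirmatively and determine the curve. We may assume that all $d_i$ are positive and that $Q$ is connected with at least one arrow. Loops and oriented cycles are allowed, and $\bd$ may be divisible. Put
\[
N=\sum_{i}d_i,\qquad \bd!=\prod_i d_i!.
\]
For $N\le 2$ the polynomials are elementary (Example \ref{ex: small}), so we suppose that $N\geq3$.

Our first result does not require the multiplicities to be proportional. Splitting each vertex $i$ of $Q_m$ into $d_i$ vertices gives a quiver $Q_m^{\ab}$ (Construction \ref{con: ab}). Its Kac polynomial $B_m(q)$ at the dimension vector $(1,\dots,1)$ is the specialization $T(1,q)$ of the Tutte polynomial of its underlying graph. We write $\|F\|$ for the largest absolute value of a coefficient of a Laurent polynomial $F$.

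\begin{nothma}(Theorem \ref{t: comparison})
There is a constant $C=C(Q,\bd)$ such that for all $m\in\ZZ_{>0}^{Q_1}$,
\[
\|\,\bd!\,A_m-B_m\|\le \frac{C}{\min_a m_a}\,\|B_m\|.
\]
\end{nothma}

The order of the error cannot be improved in general (Example \ref{ex: loops}). Relating a quiver to its abelianization is a familiar device; see \cite{HP,MR}. The difficulty in Theorem A is that the individual terms of Hua's formula can be far larger than their sum when the $m_a$ have different orders of magnitude. We control the cancellation indirectly. A formula of H.~Franzen and T.~Weist \cite{FW}, obtained by torus localization, bounds $A_m(1)$ by a count of trees in a covering quiver. Positivity turns this into bounds on orders of poles, one for each set of arrows. These bounds form a polymatroid, which allows us to rewrite $\bd!A_m-B_m$ as a sum of small terms indexed by forests.

We next identify the limit. Let $V$ be the vertex set of $Q_m^{\ab}$. For a set partition $\Pi$ of $V$, let $|\Pi|$ be the number of blocks and $\kappa_m(\Pi)$ the number of arrows having both ends in the same block. With $x_+=\max(x,0)$, define
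\begin{equation}\label{eq: spline}
f_m(x)=\frac{1}{\bd!\,(N-2)!}\sum_{\Pi}(-1)^{N-|\Pi|}(|\Pi|-1)!\,\bigl(x-\kappa_m(\Pi)\bigr)_+^{N-2}.
\end{equation}
Let $\omega_m$ be the number of arrows of $Q_m^{\ab}$, and $\lambda_m$ the number of its loops. The numbers $\kappa_m(\Pi)$, $\omega_m$ and $\lambda_m$ are linear in $m$, so they and $f_m$ are defined for real $m\geq0$ as well.

\begin{nothmb}(Theorem \ref{t: limit})
Fix $m\in\ZZ_{>0}^{Q_1}$. Uniformly in $k$, the coefficient of $q^k$ in $A_{um}$ is
\[
u^{N-2}f_m(k/u)+O(u^{N-3}).
\]
In particular, the rescaled graphs of the even and of the odd coefficients converge uniformly to the same continuous curve, and Hennecart's conjecture holds.
\end{nothmb}

The shape of $f_m$ is not visible from the alternating sum \eqref{eq: spline}. To describe it, we combine the graph algebras of A.~Postnikov and B.~Shapiro \cite{PS} with A.~Okounkov's method of applying the Brunn--Minkowski inequality to sets of leading exponents \cite{Ok}.

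\begin{nothmc}(Theorem \ref{t: concave})
The function $(x,m)\mapsto f_m(x)^{1/(N-2)}$ is concave on the cone
\[
\{(x,m)\mid m\in\RR_{\geq0}^{Q_1},\ \lambda_m\le x\le\omega_m\}.
\]
If all $m_a$ are positive, then $f_m$ is positive exactly on $(\lambda_m,\omega_m)$, and the exponent $1/(N-2)$ cannot be increased.
\end{nothmc}

Thus every limit curve is log-concave. Hennecart also conjectured that the even and the odd coefficients of each individual Kac polynomial form unimodal sequences \cite[Conjecture 5.3]{Hen}. We do not prove that statement; Remark \ref{r: unimodal} records the approximate version that follows from Theorem A.

\section{Preliminaries}

\subsection{Kac polynomials}

A quiver $Q=(Q_0,Q_1,s,t)$ has vertex set $Q_0$, arrow set $Q_1$, and source and target maps $s,t$. We write $\NN=\{0,1,2,\dots\}$. For a rational function $R(q)$, the symbol $[q^k]R$ denotes the coefficient of $q^k$ in its Laurent expansion at $0$.

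\begin{mythm}[\cite{Kac,HLRV}]\label{t: kac}
The polynomial $A_{Q,\bd}$ has nonnegative coefficients. It vanishes unless $\bd$ has connected support. If it is nonzero, then its degree is $1-\sum_id_i^2+\sum_ad_{s(a)}d_{t(a)}$.
\end{mythm}

For integer partitions $\nu,\xi$ with conjugates $\nu',\xi'$, set $\langle\nu,\xi\rangle=\sum_k\nu_k'\xi_k'$. If $\nu$ has $n_k$ parts equal to $k$, set $b_\nu(q)=\prod_k\prod_{j=1}^{n_k}(1-q^j)$. For a multipartition $\pi=(\pi^i)_{i\in Q_0}$, let $|\pi|=(|\pi^i|)_i$ and
\[
w_\pi(q)=\prod_{i\in Q_0}\frac{1}{q^{\langle\pi^i,\pi^i\rangle}\,b_{\pi^i}(q^{-1})},\qquad
L(\pi)=\bigl(\langle\pi^{s(a)},\pi^{t(a)}\rangle\bigr)_{a\in Q_1}\in\NN^{Q_1}.
\]

\begin{mythm}[Hua \cite{Hua}]\label{t: hua}
For every $m\in\NN^{Q_1}$,
\[
\sum_{\pi}q^{L(\pi)\cdot m}\,w_\pi(q)\,X^{|\pi|}
=\exp\Bigl(\sum_{r\geq1}\sum_{\mathbf e\neq0}\frac{A_{Q_m,\mathbf e}(q^r)}{r\,(q^r-1)}\,X^{r\mathbf e}\Bigr).
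\]
\end{mythm}

The \emph{universal abelian covering quiver} $\widehat Q$ has vertex set $Q_0\times\ZZ^{Q_1}$, and an arrow $(s(a),\chi)\to(t(a),\chi+e_a)$ for each $a\in Q_1$ and $\chi\in\ZZ^{Q_1}$. Here $e_a$ is the standard basis vector. The group $\ZZ^{Q_1}$ acts by translations. A \emph{lift} of $\bd$ is a finitely supported dimension vector $\beta$ of $\widehat Q$ with $\sum_\chi\beta_{i,\chi}=d_i$ for all $i$.

\begin{mythm}[Franzen--Weist \cite{FW}]\label{t: FW}
We have $A_{Q,\bd}(1)=\sum_\beta A_{\widehat Q,\beta}(1)$, where $\beta$ runs over the lifts of $\bd$ up to translation.
\end{mythm}

\subsection{Polymatroids}

A \emph{rank function} on $Q_1$ is a nondecreasing submodular function $\sigma:2^{Q_1}\to\NN$ with $\sigma(\emptyset)=0$. For $k\in\NN^{Q_1}$ and $S\subseteq Q_1$, write $k(S)=\sum_{a\in S}k_a$ and $|k|=k(Q_1)$. Put
\[
\mathcal I_\sigma=\{k\in\NN^{Q_1}\mid k(S)\le\sigma(S)\text{ for all }S\subseteq Q_1\}.
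\]
We use two classical facts, due to Edmonds and Rado respectively; see \cite{Sch}.

\begin{mythm}\label{t: polymatroid}
\hfill
\begin{enumerate}
\item For a rank function $\sigma$ and $x\in\NN^{Q_1}$,
\[
\max\{|k|\mid k\in\mathcal I_\sigma,\ k\le x\}=\min_{S\subseteq Q_1}\bigl(\sigma(S)+x(Q_1\setminus S)\bigr).
\]
\item Suppose that the edges of a graph are partitioned into sets $E_a$, $a\in Q_1$. Let $\sigma(S)$ be the largest number of edges of a forest in $\bigcup_{a\in S}E_a$. Then $\sigma$ is a rank function, and for each $k\in\mathcal I_\sigma$ there is a forest with exactly $k_a$ edges in $E_a$ for all $a$.
\end{enumerate}
\end{mythm}

\subsection{Tutte polynomials}\label{ss: tutte}

Let $V$ be a set with $N$ elements. A loopless multigraph on $V$ is the same as a vector $c\in\NN^{\binom V2}$ of edge multiplicities. Let $|c|$ be its number of edges. For $U\subseteq V$, let $\delta_c(U)$ be the number of edges between $U$ and $V\setminus U$. When $c$ is connected, the specialization $T(1,q)$ of its Tutte polynomial is
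\begin{equation}\label{eq: tutte}
T_c(q)=\sum_{E}(q-1)^{|E|-N+1}=\sum_{F}q^{\operatorname{ext}(F)}.
\end{equation}
Here $E$ runs over connected spanning edge sets and $F$ over spanning trees. For a fixed ordering of the edges, $\operatorname{ext}(F)$ counts the edges $e\notin F$ which are smallest in the cycle of $F\cup\{e\}$. The minimum spanning tree has no such edge, so $T_c(0)\neq0$.

Fix $v_0\in V$ and consider polynomials over $\CC$ in the $N-1$ variables $z_v$, $v\neq v_0$. For $U\subseteq V\setminus\{v_0\}$ put $\partial_U=\sum_{v\in U}\partial/\partial z_v$. Let $W_j(c)$ be the space of forms $G$ of degree $j$ such that
\[
\partial_U^{\,\delta_c(U)}G=0\quad\text{for all nonempty }U\subseteq V\setminus\{v_0\}.
\]

\begin{mythm}[Postnikov--Shapiro \cite{PS}]\label{t: PS}
If $c$ is connected, then $\dim W_j(c)=[q^{|c|-N+1-j}]\,T_c$ for all $j\geq0$.
\end{mythm}

In \cite{PS} this is stated for the degree $j$ part of the quotient of the polynomial ring by the powers $(\sum_{v\in U}z_v)^{\delta_c(U)}$. That space is dual to $W_j(c)$ under differentiation.

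\section{The abelianized quiver and Hua's formula}

From now on $Q$ and $\bd$ are fixed as in the introduction, with $N\geq3$ unless stated otherwise. All constants may depend on $Q$ and $\bd$.

\begin{construction}(Abelianization)\label{con: ab}
Let $V=\{(i,p)\mid i\in Q_0,\ 1\le p\le d_i\}$. The quiver $Q^{\ab}$ has vertex set $V$, and one arrow $(s(a),p)\to(t(a),p')$ for each $a\in Q_1$ and all $p,p'$. We say that this arrow \emph{lies over} $a$. Since $Q$ is connected and has an arrow, $Q^{\ab}$ is connected. The same construction applied to $Q_m$ gives $Q_m^{\ab}$.

For a set partition $\Pi$ of $V$, let $L(\Pi)_a$ be the number of arrows of $Q^{\ab}$ over $a$ having both ends in the same block, so that $\kappa_m(\Pi)=L(\Pi)\cdot m$. For $S\subseteq Q_1$, let $\rk(S)$ be the largest size of a forest in $Q^{\ab}$ whose edges lie over $S$. This is a rank function by Theorem \ref{t: polymatroid}(2).
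\end{construction}

Let $\mathcal R\subset\CC(q)$ be the ring of rational functions whose poles in $\CC^\times$ are roots of unity, and let $y=(y_a)_{a\in Q_1}$ be indeterminates. For $P\in\mathcal R[y]$ and $m\in\NN^{Q_1}$, we write $P_m$ for the result of substituting $y_a=q^{m_a}$. The \emph{pole order} of $P$ is the largest order of a pole of one of its coefficients at a root of unity, or zero if there is no such pole.

\begin{lem}\label{l: thin}
Let
\[
B=(q-1)^{1-N}\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\,y^{L(\Pi)}\in\mathcal R[y].
\]
Then $B_m$ is the Kac polynomial of $Q_m^{\ab}$ at $(1,\dots,1)$. If the multigraph $c$ formed by the non-loop arrows of $Q_m^{\ab}$ is connected, then $B_m=q^{\lambda_m}T_c$; otherwise $B_m=0$.
\end{lem}

\begin{proof}
A representation of dimension $(1,\dots,1)$ is absolutely indecomposable precisely when its set $E$ of nonzero arrows is connected and spanning. For such an $E$ there are $(q-1)^{|E|-N+1}$ isomorphism classes. The sum of $(q-1)^{|E|}$ over all $E$ whose components refine $\Pi$ is $q^{\kappa_m(\Pi)}$. M\"obius inversion in the partition lattice now gives the first claim. The second follows from \eqref{eq: tutte}, as each loop contributes a factor $q$.
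\end{proof}

The existence of the polynomial $A$ below is also the basis of the results in \cite{HelRV,Hen}. We need its most singular part.

\begin{pro}\label{p: hua}
There is $A\in\mathcal R[y]$ with $A_m=A_{Q_m,\bd}$ for all $m\in\NN^{Q_1}$, such that $\bd!\,A-B$ has pole order at most $N-2$.
\end{pro}

\begin{proof}
Take logarithms in Theorem \ref{t: hua} and apply M\"obius inversion. This shows that
\begin{equation}\label{eq: log}
A=(q-1)\sum_{r,\ell\geq1}\frac{\mu(r)}{r}\,\frac{(-1)^{\ell-1}}{\ell}
\sum_{\pi_1,\dots,\pi_\ell}\ \prod_{j=1}^{\ell}w_{\pi_j}(q^r)\,y^{rL(\pi_j)}
\end{equation}
has the required specializations. The inner sum is over nonzero multipartitions with $r\sum_j|\pi_j|=\bd$, so the whole sum is finite. Apart from a power of $q$, the denominator of a term has one factor $1-q^{-re}$ for each part of the $\pi_j$. There are at most $N/r$ such factors, and each has simple zeros.

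Let $\zeta\neq1$ be a root of unity. If $r=1$, then at most half of the factors of a product $\prod_{e=1}^{n}(1-q^{-e})$ vanish at $\zeta$. If $r\geq2$, there are at most $N/2$ factors altogether. So every term has a pole of order at most $\lfloor N/2\rfloor\le N-2$ at $\zeta$, while $B$ has none.

At $q=1$, a term has a pole of order at most $N-2$ unless $r=1$ and all parts equal $1$. In that case put $\mathbf v_j=|\pi_j|$. Then $L(\pi_j)_a=v_{j,s(a)}v_{j,t(a)}$, and $(q-1)^{|\mathbf v_j|}w_{\pi_j}(q)$ takes the value $1/\mathbf v_j!$ at $q=1$. Hence the coefficient of $(q-1)^{1-N}$ in the expansion of $\bd!\,A$ at $q=1$ is
\[
\sum_{\ell\geq1}\frac{(-1)^{\ell-1}}{\ell}\sum_{\substack{\mathbf v_1+\dots+\mathbf v_\ell=\bd\\ \mathbf v_j\neq0}}
\frac{\bd!}{\mathbf v_1!\cdots\mathbf v_\ell!}\ \prod_{j,a}y_a^{\,v_{j,s(a)}v_{j,t(a)}}.
\]
The multinomial coefficient counts ordered set partitions of $V$ whose $j$-th block has $v_{j,i}$ vertices over $i$. A set partition with $\ell$ blocks has $\ell!$ orderings, so this sum equals $(q-1)^{N-1}B$.
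\end{proof}

\section{Comparison with the Tutte polynomial}

\subsection{Bounds on poles}

Proposition \ref{p: hua} treats all arrows alike. To allow different rates of growth, we must also know what happens when only some of the arrows are multiplied.

\begin{mydef}
Let $\sigma$ be a rank function on $Q_1$. We say that $P\in\mathcal R[y]$ is \emph{$\sigma$-bounded} if the following holds for every $S\subseteq Q_1$ and every $m'\in\NN^{Q_1\setminus S}$: after substituting $y_a=q^{m_a'}$ for all $a\notin S$, the resulting polynomial in $(y_a)_{a\in S}$ has pole order at most $\sigma(S)$.
\end{mydef}

\begin{lem}\label{l: mass}
Fix $S\subseteq Q_1$, $p\in\ZZ_{>0}^S$ and $m'\in\NN^{Q_1\setminus S}$, and let $m(u)=(up,m')$. Then $A_{m(u)}(1)$ and $B_{m(u)}(1)$ are $O(u^{\rk(S)})$ as $u\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{l: thin}, $B_{m(u)}(1)$ counts the spanning trees of $Q^{\ab}_{m(u)}$. Each has at most $\rk(S)$ edges over $S$, which gives the bound for $B$.

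For $A$, apply Theorem \ref{t: FW} to $Q_{m(u)}$. The covering quiver has no loops and no multiple arrows, and a lift has total dimension $N$. Hence the summands are bounded in terms of $N$ alone, and it is enough to count lifts $\beta$ with connected support.

Choose a spanning tree of the support of $\beta$. Label its vertices by their images in $Q_0$ and the values of $\beta$, and its arrows by their images in $Q_{m(u)}$. This labelled directed tree determines $\beta$ up to translation. The support has at most $d_i$ vertices over $i$, so it injects into $V$ over $Q_0$. Under this injection the tree becomes a forest in $Q^{\ab}$. Therefore at most $\rk(S)$ of its edges lie over $S$. Each of these edges has $O(u)$ possible labels, and there are boundedly many choices for all the other data.
\end{proof}

\begin{pro}\label{p: bounded}
The polynomials $A$ and $B$ are $\rk$-bounded.
\end{pro}

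\begin{proof}
Let $P$ be $A$ or $B$, and fix $S$ and $m'$. After the substitution, write $P=\sum_iR_i(q)\,y^{L_i}$ with distinct $L_i\in\NN^S$. Choose $p\in\ZZ_{>0}^S$ such that the integers $\ell_i=L_i\cdot p$ are distinct, and number the terms so that $\ell_1<\ell_2<\cdots$. Then
\[
P_{m(u)}=\sum_iq^{u\ell_i}R_i(q).
\]
Suppose that some $R_j$ has pole order $e>\rk(S)$, and take the least such $j$. By partial fractions,
\[
[q^k]R_j=k^{e-1}\bigl(\theta(k)+o(1)\bigr)\qquad(k\to\infty)
\]
for a nonzero periodic function $\theta$.

Consider the coefficients of $q^{u\ell_j+k}$ in $P_{m(u)}$ for $u/4\le k\le u/2$ and $u$ large. The terms with $i>j$ contribute nothing. Each term with $i<j$ contributes $O(u^{\rk(S)-1})$, again by partial fractions. So the absolute values of these coefficients sum to at least a positive multiple of $u^e$. On the other hand, all coefficients of $P_{m(u)}$ are nonnegative by Theorem \ref{t: kac}, and their sum is $O(u^{\rk(S)})$ by Lemma \ref{l: mass}. This is a contradiction.
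\end{proof}

\subsection{Expansion over forests}

The next proposition converts bounds on poles into an expansion whose terms can be estimated one at a time.

\begin{pro}\label{p: expansion}
Let $\sigma$ be a rank function and let $P\in\mathcal R[y]$ be $\sigma$-bounded. Then $P$ lies in the module $\mathcal M$ over $\mathcal O=\CC[q^{\pm1},y]$ generated by the products
\begin{equation}\label{eq: generators}
\prod_{a\in Q_1}\Bigl(\frac{1-y_a^h}{1-q^h}\Bigr)^{k_a},\qquad h\geq1,\quad k\in\mathcal I_\sigma.
\end{equation}
\end{pro}

\begin{proof}
Membership in a submodule is a local property. So it suffices to show that $P\in\mathcal M_{\mathfrak p}$ for the maximal ideal $\mathfrak p$ of each point $(q,y)=(\zeta,\eta)$. If $\zeta$ is not a root of unity, then $P\in\mathcal O_{\mathfrak p}\subseteq\mathcal M_{\mathfrak p}$.

Suppose that $\zeta$ has order $h$. Put $\epsilon=1-q^h$, which has a simple zero at $\zeta$, and let
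\[
S=\{a\in Q_1\mid\eta_a^h\neq1\},\qquad S'=Q_1\setminus S.
\]
For $a\in S'$, choose $r_a\in\NN$ with $\eta_a=\zeta^{r_a}$ and set $z_a=(q^{r_a}-y_a)/\epsilon$.

\smallskip
\noindent\textbf{Step 1: Local generators.} For $a\in S$, the element $(1-y_a^h)/\epsilon$ is a unit of $\mathcal O_{\mathfrak p}$ times $\epsilon^{-1}$. For $a\in S'$ we have
\[
\frac{1-y_a^h}{\epsilon}=\frac{1-q^{hr_a}}{\epsilon}+\frac{q^{hr_a}-y_a^h}{q^{r_a}-y_a}\,z_a.
\]
The first summand lies in $\mathcal O$, and the coefficient of $z_a$ is a unit of $\mathcal O_{\mathfrak p}$. Since $\mathcal I_\sigma$ is closed under decreasing coordinates, it follows that
\begin{equation}\label{eq: local}
\epsilon^{-k(S)}\prod_{a\in S'}z_a^{k_a}\in\mathcal M_{\mathfrak p}\qquad\text{for all }k\in\mathcal I_\sigma.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Inequalities for the terms of $P$.} Write $P=\sum_{l\in\NN^{S'}}P^{(l)}z^l$, where $P^{(l)}$ is a polynomial in $(y_a)_{a\in S}$ over $\mathcal R$. For $P^{(l)}\neq0$, let $j_l\in\ZZ$ be least such that the coefficients of $\epsilon^{j_l}P^{(l)}$ are regular at $\zeta$. We claim that
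\begin{equation}\label{eq: inequalities}
j_l+l(U)\le\sigma(S\cup U)\qquad\text{for all }U\subseteq S'.
\end{equation}
For $a\in S'\setminus U$, substitute $y_a=q^{r_a+hn_a}$ with $n_a\in\NN$. Then $z_a$ becomes a polynomial $z_a(n_a)$ in $q$ whose value at $\zeta$ is $\zeta^{r_a}n_a$. By hypothesis, $P$ becomes a polynomial of pole order at most $\sigma(S\cup U)$. This remains true if we use $\epsilon z_a=q^{r_a}-y_a$ as a variable in place of $y_a$, for $a\in U$. The coefficient of $\prod_{a\in U}(\epsilon z_a)^{l_a}$ is
\[
\epsilon^{-l(U)}\sum_{l'}P^{(l')}\prod_{a\in S'\setminus U}z_a(n_a)^{l_a'},
\]
summed over those $l'$ which agree with $l$ on $U$. Let each $n_a$ run through $0,1,\dots,\deg_y P$. The values $\zeta^{r_a}n_a$ are distinct, so the corresponding Vandermonde matrices are invertible over the local ring of $\CC[q]$ at $\zeta$. Hence the coefficients of $\epsilon^{-l(U)}P^{(l)}$ have poles of order at most $\sigma(S\cup U)$ at $\zeta$. This is \eqref{eq: inequalities}.

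\smallskip
\noindent\textbf{Step 3: Conclusion.} Fix $l$ with $P^{(l)}\neq0$. Define $x\in\NN^{Q_1}$ by $x_a=l_a$ on $S'$ and $x_a=\max(j_l+|l|,0)$ on $S$. For every $Z\subseteq Q_1$ we have
\[
\sigma(Z)+x(Q_1\setminus Z)\geq j_l+|l|.
\]
This is clear if $S\not\subseteq Z$, and it is \eqref{eq: inequalities} otherwise. By Theorem \ref{t: polymatroid}(1), there is $k\in\mathcal I_\sigma$ with $k\le x$ and $|k|\geq j_l+|l|$. Now
\[
P^{(l)}z^l=\Bigl(\epsilon^{j_l}P^{(l)}\cdot\epsilon^{|k|-j_l-|l|}\prod_{a\in S'}(\epsilon z_a)^{l_a-k_a}\Bigr)\cdot\epsilon^{-k(S)}\prod_{a\in S'}z_a^{k_a}.
\]
The factor in parentheses lies in $\mathcal O_{\mathfrak p}$, so \eqref{eq: local} gives $P^{(l)}z^l\in\mathcal M_{\mathfrak p}$.
\end{proof}

\begin{mythm}\label{t: comparison}
There is a constant $C$ such that for all $m\in\ZZ_{>0}^{Q_1}$,
\[
\|\,\bd!\,A_m-B_m\|\le\frac{C}{\min_am_a}\,\|B_m\|.
\]
\end{mythm}

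\begin{proof}
The truncation $\sigma=\min(\rk,N-2)$ is a rank function. By Propositions \ref{p: hua} and \ref{p: bounded}, $\bd!\,A-B$ is $\sigma$-bounded. It is therefore a fixed finite $\mathcal O$-linear combination of the products \eqref{eq: generators}. We substitute $y_a=q^{m_a}$ and estimate each term.

Give each arrow of $Q^{\ab}$ over $a$ the weight $m_a$. For a forest $F$, let $\operatorname{wt}(F)$ be the product of the weights of its edges. Let $H(F)$ be the same product with one heaviest edge omitted, and put $H(\emptyset)=1$. The polynomial $(1-q^{hm_a})/(1-q^h)$ has $m_a$ nonzero coefficients, all equal to $1$. By Theorem \ref{t: polymatroid}(2), each product \eqref{eq: generators} thus specializes to a polynomial of norm at most $H(F)$, for some forest $F$ with at most $N-2$ edges. A fixed element of $\mathcal O$ specializes to a Laurent polynomial whose coefficients have bounded absolute sum. Consequently
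\begin{equation}\label{eq: forest bound}
\|\,\bd!\,A_m-B_m\|\le C_1\max_{|F|\le N-2}H(F).
\end{equation}

Let $e^*$ be a non-loop arrow of $Q^{\ab}$ of the largest weight $M$, and let $F$ be a forest with $|F|\le N-2$. If $F\neq\emptyset$, there is $e\in F$ such that $F'=(F\setminus\{e\})\cup\{e^*\}$ is a forest with $|F|$ edges. If $F=\emptyset$, put $F'=\{e^*\}$. In both cases $|F'|\le N-2$ and $\operatorname{wt}(F')\geq M\,H(F)$. At least one more edge is needed to extend $F'$ to a spanning tree. Since $B_m(1)$ is the sum of the weights of all spanning trees of $Q^{\ab}$, we obtain
\[
H(F)\cdot M\cdot\min_am_a\le B_m(1).
\]
By Lemma \ref{l: thin}, the number of nonzero coefficients of $B_m$ is at most the number of non-loop arrows of $Q_m^{\ab}$. Hence $B_m(1)\le C_2M\|B_m\|$, and so $H(F)\le C_2\|B_m\|/\min_am_a$. Together with \eqref{eq: forest bound}, this proves the theorem.
\end{proof}

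\begin{rmk}\label{r: unimodal}
The coefficients of $T_c$ form the $h$-vector of a cographic matroid, so they are log-concave by a theorem of J.~Huh \cite{Huh}. Thus the coefficients of $A_m$, divided by their maximum, are within $O(1/\min_am_a)$ of a log-concave sequence. This does not imply that they are unimodal.
\end{rmk}

\section{Limit curves}

Throughout this section we put $n=N-2\geq1$. The function $f_m(x)$ of \eqref{eq: spline} is continuous and homogeneous of degree $n$ in $(x,m)$.

\subsection{Convergence}

\begin{lem}\label{l: spline}
For real $m\geq0$, the function $f_m$ vanishes outside $(\lambda_m,\omega_m)$. For fixed $m\in\NN^{Q_1}$ we have, uniformly in $k\in\ZZ$,
\[
[q^k]B_{um}=\bd!\,u^nf_m(k/u)+O(u^{n-1}).
\]
\end{lem}

\begin{proof}
For all $j\in\ZZ$ we have $[q^j](1-q)^{1-N}=j_+^n/n!+O((1+|j|)^{n-1})$. The definition of $B$ therefore gives
\[
[q^k]B_{um}=\bd!\,u^nf_m(k/u)+O\bigl((u+|k|)^{n-1}\bigr).
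\]
Since $\lambda_m\le\kappa_m(\Pi)\le\omega_m$, the function $f_m(x)$ vanishes for $x\le\lambda_m$, and it is given by a single polynomial in $(x,m)$ for $x\geq\omega_m$. If $x>\omega_m$ and $m$ are integral, then $[q^{ux}]B_{um}=0$ for all $u$, which forces $f_m(x)=0$. So that polynomial is zero. Finally, both $[q^k]B_{um}$ and $f_m(k/u)$ vanish unless $0\le k\le u\omega_m$, and in this range the error is $O(u^{n-1})$.
\end{proof}

Let $m\in\ZZ_{>0}^{Q_1}$, and let $\tau_m>0$ be the number of spanning trees of $Q_m^{\ab}$. Then $B_{um}(1)=u^{n+1}\tau_m$. Summing Lemma \ref{l: spline} over $0\le k\le u\omega_m$ and letting $u\to\infty$ gives
\begin{equation}\label{eq: area}
\int_\RR f_m(x)\,dx=\frac{\tau_m}{\bd!}.
\end{equation}
In particular, $\max f_m>0$.

\begin{mydef}\label{d: curves}
Let $F=\sum_ka_kq^k$ be a nonconstant polynomial and let $i\in\{0,1\}$. The \emph{rescaled graph} $G_i(F):\RR\to\RR$ is the piecewise affine function obtained by joining the consecutive points
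\[
\Bigl(\frac{k}{\deg F},\ \frac{a_k}{\|F\|}\Bigr),\qquad k\in\ZZ,\quad k\equiv i\pmod2.
\]
\end{mydef}

\begin{mythm}\label{t: limit}
Fix $m\in\ZZ_{>0}^{Q_1}$. Then, uniformly in $k\in\ZZ$,
\begin{equation}\label{eq: local limit}
[q^k]A_{um}=u^nf_m(k/u)+O(u^{n-1}).
\end{equation}
Moreover, for $i=0,1$,
\[
\sup_{x\in\RR}\Bigl|G_i(A_{um})(x)-\frac{f_m(\omega_mx)}{\max f_m}\Bigr|=O(1/u).
\]
\end{mythm}

\begin{proof}
Lemma \ref{l: spline} gives $\|B_{um}\|=O(u^n)$, so \eqref{eq: local limit} follows from that lemma and Theorem \ref{t: comparison}. The function $f_m$ is continuous, piecewise polynomial and compactly supported, hence Lipschitz. Therefore
\[
\|A_{um}\|=u^n\max f_m+O(u^{n-1}).
\]
In particular $A_{um}\neq0$ for large $u$, and then $\deg A_{um}=u\omega_m+O(1)$ by Theorem \ref{t: kac}. It follows that at each point in Definition \ref{d: curves}, the function $G_i(A_{um})$ differs by $O(1/u)$ from the Lipschitz function $f_m(\omega_mx)/\max f_m$. Consecutive abscissae are $O(1/u)$ apart, so the same bound holds between them.
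\end{proof}

\begin{rmk}
The convergence does not depend on the details of Definition \ref{d: curves}. By \eqref{eq: local limit}, one may instead divide by the largest coefficient within each parity class. One may also map the interval between the valuation and the degree onto $[0,1]$. Indeed, $\langle\nu,\nu\rangle\geq|\nu|$, so every monomial $y^L$ in \eqref{eq: log} has $L\cdot m\geq\lambda_m$, and the valuation of $A_{um}$ is at least $u\lambda_m-O(1)$. It is at most $u\lambda_m+o(u)$ by \eqref{eq: local limit} and Theorem \ref{t: concave}(2) below. With this convention the limit is the rescaled graph of $f_m$ over $[\lambda_m,\omega_m]$.
\end{rmk}

The following example deals with the dimension vectors excluded so far.

\begin{myeg}\label{ex: small}
If $N=1$, then $A_m$ is a monomial. If $N=2$, there are two cases.
\begin{enumerate}
\item For $\bd=(1,1)$, with $e$ arrows joining the two vertices, $A_m=q^{\lambda_m}(1+q+\dots+q^{e-1})$.
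\item For one vertex with $g$ loops and $\bd=2$, formula \eqref{eq: log} gives $A_m=q^{2g-1}(1+q^2+\dots+q^{2g-2})$.
\end{enumerate}
In both cases the even and odd graphs are horizontal segments between the valuation and the degree, so over this range they converge trivially. In case (2) they have different heights. Thus $N\geq3$ is needed for a common limit, and also for Theorem \ref{t: comparison}.
\end{myeg}

\subsection{Concavity}

For $c\in\RR_{\geq0}^{\binom V2}$, let $c(\Pi)$ be the total weight of the pairs contained in a block of $\Pi$, and put
\[
\psi(x,c)=\frac1{n!}\sum_\Pi(-1)^{N-|\Pi|}(|\Pi|-1)!\,\bigl(|c|-x-c(\Pi)\bigr)_+^n.
\]
Let $c_m$ be the multigraph of non-loop arrows of $Q_m^{\ab}$. It depends linearly on $m$. We have $\kappa_m(\Pi)=\lambda_m+c_m(\Pi)$ and $\omega_m=\lambda_m+|c_m|$, so that
\begin{equation}\label{eq: psi}
\bd!\,f_m(x)=\psi(\omega_m-x,\ c_m).
\end{equation}

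We first prove an inequality for the spaces $W_j(c)$ of Section \ref{ss: tutte}. Let $c^0$ be the multigraph in which every pair has multiplicity $n+1$.

\begin{lem}\label{l: BM}
Let $c,c'$ be connected multigraphs on $V$, and let $0\le j\le|c|-N+1$ and $0\le j'\le|c'|-N+1$. Then
\[
\bigl(\dim W_{j+j'+n}(c+c'+c^0)\bigr)^{1/n}\geq\bigl(\dim W_j(c)\bigr)^{1/n}+\bigl(\dim W_{j'}(c')\bigr)^{1/n}.
\]
\end{lem}

\begin{proof}
Since $T_c(0)\neq0$, Theorem \ref{t: PS} gives $W_{|c|-N+1}(c)\neq0$. Partial derivatives map $W_i(c)$ into $W_{i-1}(c)$, so $W_j(c)\neq0$. Likewise $W_{j'}(c')\neq0$.

Fix a monomial order in the $n+1$ variables. Let $\Lambda_j(c)\subset\ZZ^n$ be the set of leading exponents of nonzero elements of $W_j(c)$, with the last coordinate deleted. It has $\dim W_j(c)$ elements. The numbers $\delta_c(U)$ are additive in $c$, so the Leibniz rule gives $W_j(c)\,W_{j'}(c')\subseteq W_{j+j'}(c+c')$. Moreover $W_n(c^0)$ contains all forms of degree $n$, whence $\{0,1\}^n\subseteq\Lambda_n(c^0)$. Therefore
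\[
\Lambda_j(c)+\Lambda_{j'}(c')+\{0,1\}^n\subseteq\Lambda_{j+j'+n}(c+c'+c^0).
\]
For a finite set $X\subset\ZZ^n$, the set $X+[0,1]^n$ has volume $|X|$. For two such sets,
\[
(X+[0,1]^n)+(Y+[0,1]^n)=\bigl(X+Y+\{0,1\}^n\bigr)+[0,1]^n.
\]
The claim now follows from the Brunn--Minkowski inequality for nonempty compact sets.
\end{proof}

\begin{mythm}\label{t: concave}
The following statements hold.
\begin{enumerate}
\item On the cone $\{m\geq0,\ \lambda_m\le x\le\omega_m\}$, the function $f_m(x)$ is nonnegative and $f_m(x)^{1/n}$ is concave in $(x,m)$.
\item If all $m_a$ are positive, then $f_m>0$ on $(\lambda_m,\omega_m)$, and
\[
f_m(x)=\frac{(\omega_m-x)^n}{\bd!\,n!}
\]
for $x\le\omega_m$ close to $\omega_m$. In particular, $f_m^{\,\gamma}$ is not concave on $[\lambda_m,\omega_m]$ for any $\gamma>1/n$.
\item If $m\in\ZZ_{>0}^{Q_1}$, then
\[
\frac{\tau_m}{\bd!\,(\omega_m-\lambda_m)}\le\max f_m\le\frac{(N-1)\,\tau_m}{\bd!\,(\omega_m-\lambda_m)}.
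\]
\end{enumerate}
\end{mythm}

\begin{proof}
Let $c$ be connected and $0\le j\le|c|$. Apply Lemma \ref{l: thin} to an orientation of the complete graph on $V$, with all dimensions equal to $1$. Expanding as in the proof of Lemma \ref{l: spline} and using Theorem \ref{t: PS}, we obtain
\[
\dim W_j(c)=\psi(j+N-1,\,c)+O(|c|^{n-1}).
\]
The function $\psi$ is continuous and homogeneous of degree $n$. Hence, for any sequence of such pairs,
\begin{equation}\label{eq: volume}
\frac{(j_u,c_u)}{u}\to(x,c)\quad\text{implies}\quad\frac{\dim W_{j_u}(c_u)}{u^n}\to\psi(x,c).
\end{equation}

(1) Let $(x,c)$ and $(x',c')$ be integer points in the interior of the cone $\mathcal K=\{c\geq0,\ 0\le x\le|c|\}$. By \eqref{eq: volume}, $\psi$ is nonnegative at such points. For large $u$, Lemma \ref{l: BM} applies to $(ux,uc)$ and $(ux',uc')$. Dividing by $u$ and using \eqref{eq: volume}, we find
\[
\psi(x+x',c+c')^{1/n}\geq\psi(x,c)^{1/n}+\psi(x',c')^{1/n}.
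\]
By homogeneity and continuity, both inequalities extend to all of $\mathcal K$. A superadditive function which is homogeneous of degree one is concave. Now use \eqref{eq: psi}.

(2) If $j<\delta_c(U)$ for all nonempty $U\subseteq V\setminus\{v_0\}$, then $W_j(c)$ contains all forms of degree $j$. By \eqref{eq: volume} and continuity, $\psi(x,c)=x^n/n!$ for $0\le x\le\min_U\delta_c(U)$. This minimum is positive for $c=c_m$, because $Q^{\ab}$ is connected. This gives the formula. A nonnegative concave function on an interval which is not identically zero is positive in the interior.

(3) The lower bound is immediate from \eqref{eq: area}. By (1), the function $f_m^{1/n}$ lies above the tent function on $[\lambda_m,\omega_m]$ with the same peak. Hence $\int f_m\geq(\omega_m-\lambda_m)\max f_m/(n+1)$, which gives the upper bound.
\end{proof}

We close with some explicit curves.

\begin{myeg}\label{ex: loops}
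Let $Q$ have one vertex and one loop, and let $m=1$, so that $Q_{u}$ has $u$ loops. Then $\kappa_1(\Pi)$ is the sum of the squares of the block sizes. For $\bd=3$,
\[
f_1(x)=\tfrac16\bigl(2(x-3)_+-3(x-5)_++(x-9)_+\bigr).
\]
This is a triangle over $[3,9]$ with apex $(5,\tfrac23)$. Here $\|B_u\|=O(u)$, while $\|6A_u-B_u\|\geq1$ because $A_u$ has degree $9u-8$ and $B_u$ has degree $9u-2$. So the order of the error in Theorem \ref{t: comparison} is attained.

For $\bd=4$,
\[
f_1(x)=\tfrac1{48}\bigl(6(x-4)_+^2-12(x-6)_+^2+3(x-8)_+^2+4(x-10)_+^2-(x-16)_+^2\bigr).
\]
The maximum is $f_1(8)=1$. Thus the largest coefficient of $A_u$ is $u^2+O(u)$, and it occurs in degree $8u+o(u)$.
\end{myeg}

\begin{myeg}
Let $Q$ be a single arrow between two vertices and let $m=1$, so that $Q_u$ is the generalized Kronecker quiver. For $\bd=(2,2)$ the graph of $Q^{\ab}$ is a cycle of length four, and
\[
f_1(x)=\tfrac18\bigl(3x_+^2-8(x-1)_+^2+6(x-2)_+^2-(x-4)_+^2\bigr).
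\]
The maximum is $f_1(\tfrac85)=\tfrac35$. The rescaled graphs therefore converge to a continuously differentiable curve on $[0,1]$, made of three parabolic arcs, with its peak at $\tfrac25$.
\end{myeg}

\end{document}
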